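\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\baselinestretch}{1.1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the splitting formula]{A short proof of the general
splitting formula for the spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Daniel--Kirk formula for the spectral flow of a path
of Dirac operators on a closed manifold split along a hypersurface. The original
proof rests on the pseudodifferential Calder\'on projector, three theorems of
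Nicolaescu, and a continuity lemma of Wojciechowski. We assume none of these.
One boundary value problem, solved by Green's formula, yields the Cauchy data
spaces and converts all three spectral flows into Maslov indices. Gaussian
elimination handles the stretching of the collar, at finite and infinite length
simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

When a closed manifold is split as $M=X\cup_\Si Y$, one would like to compute the
spectral flow of a path of Dirac operators on $M$ from boundary value problems on
$X$ and $Y$. Daniel and Kirk \cite[Theorem 5.1]{DK} found a formula which does
this for arbitrary boundary conditions, any length of collar, and any kernels at
the endpoints. We prove it as Theorem \ref{split}.

\begin{maintheorem}[Daniel--Kirk]
Let $M=X\cup_\Si Y$ be a closed, oriented, odd-dimensional Riemannian manifold.
For every continuous path $D(t)$ of self-adjoint, cylindrical, neck-compatible
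Dirac operators on $M$, and all paths $B_X(t)$, $B_Y(t)$ of self-adjoint elliptic
boundary conditions on the two pieces,
\begin{multline}\label{formula}
SF(D)=SF(D_{|X},B_X)+SF(D_{|Y},B_Y)\\
+\mu(B_Y(1-t),B_X(1-t))+\sum_{i=1,2,4,5,7,8,10,11}\mu(L_i,M_i).
\end{multline}
\end{maintheorem}

Here $\mu$ is the Maslov index. The paths $L_i$, $M_i$ are listed in Section
\ref{five}; they come from stretching the collar to infinite length and then
moving to the given boundary conditions. Our conventions are those of \cite{DK},
except that one sign in the definition of $\mu$ has to be corrected (see Sections
\ref{four} and \ref{six}).

The last step of the proof in \cite{DK} is a short cancellation of paths, which
we keep. The difficulty lies in the five results that precede it. These are the
theory of the Calder\'on projector, built from the invertible double \cite{BW};
Nicolaescu's equality of spectral flow and Maslov index \cite{N1}, as extended by
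Daniel \cite{Da}; its version for manifolds with boundary \cite{N2}; Nicolaescu's
adiabatic limit theorem \cite{N1}; and continuity under finite stretching, proved
by Wojciechowski in the appendix to \cite{DK}.

Several of these have since received other proofs. Boo{\ss}-Bavnbek, Furutani and
Otsuki \cite{BF,BFO} obtain the equality of spectral flow and Maslov index in an
abstract space of boundary values, and transfer it to $L^2$ by a reduction
theorem. This leads to splitting formulas for particular constant boundary
conditions \cite{FO,Fu}. Kirk and Lesch \cite{KL} derive both versions of the
equality using $\eta$-invariants and the Scott--Wojciechowski theorem. Eidam and
Piccione \cite{EP} treat the closed case using the Calder\'on projector, analytic
approximation and partial signatures. A much more general theory is given in
\cite{BZ}, and a pseudodifferential approach to the adiabatic limit in \cite{Sh}.

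Here the five results are replaced by four direct arguments, none longer than a
page: Lemma \ref{collar}, Proposition \ref{bvp}, and Theorems \ref{stretch} and
\ref{sfmas}. Besides elementary operator theory, they use elliptic theory away
from the boundary, unique continuation, first order perturbation of eigenvalues,
and the additivity and homotopy invariance of $\mu$. There are no
pseudodifferential operators, no doubling and no reduction of Maslov indices, and
the path $D(t)$ is never smoothed or put in general position.

The savings come from two choices. The first is to work with sections $\phi$ for
which $\phi$, $D\phi$ and the boundary value of $\phi$ are all in $L^2$. In this
space one can prescribe half of the boundary value of a solution of
$D(t)\phi=\la\phi$. The other half is then given by a unitary operator
$U(t,\la)$, whose graph is the Cauchy data space. Its continuity in $t$, its
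monotonicity in $\la$ and the Fredholm properties each take a few lines. The
second choice is to write the Cauchy data space as a graph over the span of the
\emph{lowest terms} of its elements, in the eigenbasis of the tangential
operator. The matrix of this graph is compact and strictly triangular. Stretching
by $r$ multiplies each entry by a factor $e^{-r\delta}$ with $\delta>0$, so one
estimate gives both continuity in $r$ and the adiabatic limit.

The techniques have precedents. The collar calculation goes back to \cite{APS},
and Proposition \ref{bvp} is an instance of Friedrichs' energy method \cite{Fr}.
Its boundary condition is familiar from the cobordism theorem \cite{BW}, and local
boundary problems are used to construct Calder\'on projectors in \cite{HKL,BLZ}.
The deformation in $\la$ is taken from \cite{BF}. Nicolaescu and Wojciechowski
also study stretching by means of graphs. The span of lowest terms appears in
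\cite[Theorem 6.5]{DK} as a description of a limit already known to exist; we use
it to prove the existence.

\section{Dirac operators}\label{two}

As in \cite{DK,N1}, the operators $D(t)$, $t\in[0,1]$, act on a fixed complex
Clifford bundle $E$. Thus $D(t)-D(0)$ is a norm-continuous path of smooth
self-adjoint bundle endomorphisms. The words \emph{cylindrical} and
\emph{neck-compatible} mean that on a product collar $\Si\times(-1,1)$, which
meets $X$ in $\Si\times(-1,0]$,
\[
D(t)=J\bigl(\partial/\partial u+S(t)\bigr),\qquad J^*=-J=J^{-1},\qquad JS(t)=-S(t)J.
\]
Here $J$ is Clifford multiplication by $du$, and $S(t)$ is a self-adjoint Dirac
operator on $\Si$, independent of $u$. We omit $t$ when it is fixed. Everything
said about $X$ applies to $Y$ after replacing $u,J,S$ by $-u,-J,-S$.

A component of $M$ disjoint from $\Si$ contributes equally to the two sides of
\eqref{formula}, so we assume there is none. We use \emph{unique continuation} in
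the following form: a solution of $D\phi=\la\phi$ on a connected manifold which
vanishes on a nonempty open set is zero \cite[Chapter 8]{BW}.

Let $H=L^2(E_{|\Si})$, with inner product linear in the first variable. Write
$H_\si$ for the $\si$-eigenspace of $S$, write $H_{>\si}$, $H_{\ge\si}$, etc.\
for the other spectral subspaces, and $\pi_\si$, $\pi_{>\si}$, etc.\ for the
orthogonal projections onto them. The projection onto a closed subspace $L$ is
$\pi_L$, and continuity of subspaces means norm continuity of projections. We
call $L$ \emph{Lagrangian} if $JL=L^\perp$. A \emph{self-adjoint elliptic
boundary condition} on $X$ is a Lagrangian $B$ containing $H_{>\nu}$ with finite
codimension, for some $\nu$. Then $B\subset H_{\ge-\nu}$. The corresponding
operator acts on the sections in the Sobolev space $L^2_1(X)$ whose boundary
values lie in $B$.

Suppose that $\phi\in L^2(X)$ and that $D\phi$, taken as a distribution in the
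interior, is in $L^2(X)$. For a smooth section $h$ over $\Si$, the function
$\ip{\phi(u)}{h}$ has derivative $\ip{J^{-1}D\phi(u)}{h}-\ip{\phi(u)}{Sh}$ in
$L^2(-1,0)$. It therefore has a limit at $u=0$, bounded by
$C_h(\|\phi\|+\|D\phi\|)$. Let $W$ be the space of those $\phi$ for which there
is $\ga\phi\in H$ such that this limit is $\ip{\ga\phi}{h}$ for every $h$. It is
a Hilbert space with norm
\[
\|\phi\|_W^2=\|\phi\|^2+\|D\phi\|^2+\|\ga\phi\|^2 .
\]
Up to equivalence of norms, $W$ and $\ga$ do not depend on $t$.

\begin{lemma}\label{collar}\hfill
\begin{enumerate}
\item For $\phi,\psi\in W$ we have Green's formula
$\ip{D\phi}{\psi}-\ip{\phi}{D\psi}=\ip{J\ga\phi}{\ga\psi}$.
\item The inclusion $W\to L^2(X)$ and the map $\pi_{>0}\ga:W\to H$ are compact.
\item If $\phi\in W$ and $\ga\phi\in H_{\ge-\nu}$ for some $\nu$, then
$\phi\in L^2_1(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
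Let $\chi(u)$ be a cutoff function supported in the collar and equal to $1$ near
$u=0$. By interior regularity $\phi\mapsto(1-\chi)\phi$ is bounded from $W$ to
$L^2_1$. Take an orthonormal basis with $Se_j=\si_je_j$, and expand
$\chi\phi=\sum\phi_j(u)e_j$ and $J^{-1}D(\chi\phi)=\sum f_j(u)e_j$. Then
$f_j=\partial_u\phi_j+\si_j\phi_j$. The partial sums of $\sum\phi_je_j$ lie in
$L^2_1$ and converge in $W$. So $L^2_1$ is dense in $W$, which gives (1).

Integration by parts gives
\[
\|f_j\|^2=\|\partial_u\phi_j\|^2+\si_j^2\|\phi_j\|^2+\si_j|\phi_j(0)|^2 .
\]
Summing over $j$ proves (3). The same identity shows that, for $n\ge1$,
\[
\sum_{|\si_j|>n}\|\phi_j\|^2+\sum_{\si_j>n}|\phi_j(0)|^2
\le\frac2n\sum_j\bigl(\|f_j\|^2+|\phi_j(0)|^2\bigr)\le\frac Cn\|\phi\|_W^2 .
\]
For fixed $n$ the finitely many terms with $|\si_j|\le n$ are bounded in $L^2_1$
by a multiple of $\|\phi\|_W$. By Rellich's theorem both maps in (2) are thus
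norm limits of compact maps.
\end{proof}

\section{Cauchy data spaces}\label{three}

Let $H'$ and $H''$ be the $i$ and $-i$ eigenspaces of $J$, and write
$\ga=\ga'+\ga''$ accordingly. Green's formula becomes
\begin{equation}\label{green}
\ip{D\phi}{\psi}-\ip{\phi}{D\psi}
=i\ip{\ga'\phi}{\ga'\psi}-i\ip{\ga''\phi}{\ga''\psi}.
\end{equation}
We recall some linear algebra (see \cite[Section 2]{KL}). The Lagrangians $L$ are
exactly the graphs of unitary operators $U_L:H'\to H''$, and
\[
\pi_L=\frac12\begin{pmatrix}1&U_L^*\\U_L&1\end{pmatrix},\qquad U_{JL}=-U_L .
\]
To a pair $(L,N)$ we attach the unitary operator $w=U_L^*U_N$. Projection to $H'$
identifies $L\cap N$ with $\ker(w-1)$, and $(L,N)$ is a Fredholm pair exactly
when $w-1$ is a Fredholm operator.

\begin{proposition}\label{bvp}
For every real $\la$, the maps
\[
T'=(D-\la,\ga'):W\to L^2(X)\oplus H',\qquad
T''=(D-\la,\ga''):W\to L^2(X)\oplus H''
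\]
are isomorphisms.
\end{proposition}

\begin{proof}
By \eqref{green},
\begin{equation}\label{energy}
\bigl|\,\|\ga'\phi\|^2-\|\ga''\phi\|^2\bigr|\le2\|(D-\la)\phi\|\,\|\phi\| .
\end{equation}
So if either map kills $\phi$, then $\ga\phi=0$. By Green's formula the extension
of $\phi$ by zero to a longer collar is a weak, hence smooth, solution, and
$\phi=0$ by unique continuation. Thus both maps are injective.

By symmetry it remains to show that $T'$ is onto. Inequality \eqref{energy} gives
$\|\phi\|_W\le C(\|T'\phi\|+\|\phi\|)$, so the range is closed by Lemma
\ref{collar}(2). Let $(\psi,g)$ be orthogonal to the range:
\[
\ip{(D-\la)\phi}{\psi}+\ip{\ga\phi}{g}=0\qquad\text{for all }\phi\in W.
\]
Taking $\phi$ supported in the interior gives $(D-\la)\psi=0$. Taking
$\phi=\chi h$ with $h$ smooth on $\Si$ and integrating by parts gives
$\lim_{u\to0}\ip{Jh}{\psi(u)}=-\ip{h}{g}=\ip{Jh}{-Jg}$. Hence $\psi\in W$ and
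$\ga\psi=-Jg\in H'$. But then $T''\psi=0$, so $\psi=0$ and $g=0$.
\end{proof}

Define the \emph{Cauchy data spaces}
\[
\La_X(t,\la)=\{\ga\phi:\ \phi\in W,\ D(t)\phi=\la\phi\},\qquad
\La_X(t)=\La_X(t,0).
\]
(For $\la=0$ these are the $L^2_{1/2}$ solutions used in \cite{DK}. Indeed, a
solution equals $\sum c_je^{-\si_ju}e_j$ on the collar. The part with $\si_j\ge0$
is smooth up to $u=0$, and the rest has squared $L^2_{1/2}$ norm comparable to
$\sum_{\si_j<0}|c_j|^2$.)

By Proposition \ref{bvp}, $\La_X(t,\la)$ is the graph of the bijection
\[
U_X(t,\la):H'\to H'',\qquad f\mapsto\ga''\,T'(t,\la)^{-1}(0,f).
\]
This is unitary by \eqref{energy}, so $\La_X(t,\la)$ is Lagrangian. The operator
$T'(t,\la)$ is continuous in $(t,\la)$, affine in $\la$, and constant modulo
compact operators by Lemma \ref{collar}(2). Therefore \emph{$U_X(t,\la)$ is
continuous in $(t,\la)$, analytic in $\la$, and constant modulo compact
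operators}. The same is true of $U_Y(t,\la):H'\to H''$.

Let $\cG$ be the set of Lagrangians $L$ with $U_L-U_X(0,0)$ compact, and let
$J\cG=\{JL:L\in\cG\}$. Both sets are path connected, since a unitary operator
which differs from $1$ by a compact operator is $e^{iK}$ with $K$ compact and
self-adjoint. Every pair in $\cG\times J\cG$ is Fredholm, since $w+1$ is compact.
Also, a Lagrangian which forms a Fredholm pair with one member of $\cG$, or of
$J\cG$, does so with every member.

\begin{corollary}\label{class}
Any Lagrangian on which $\pi_{>0}$ is compact, for some $t$, lies in $\cG$. In
particular $\La_X(t,\la),B_Y(t)\in\cG$ and $\La_Y(t,\la),B_X(t)\in J\cG$.
\end{corollary}

\begin{proof}
If $\pi_{>0}\pi_L$ is compact, so is its conjugate by $J$, which is
$\pi_{<0}(1-\pi_L)$. As $\ker S$ is finite dimensional,
$\pi_L-\pi_{\le0}=\pi_{>0}\pi_L-\pi_{\le0}(1-\pi_L)$ is compact. By Lemma
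\ref{collar}(2) and Proposition \ref{bvp} this also applies to $\La_X(t)$, which
lies in $\cG$. Hence $L\in\cG$. Now take $L$ to be $B_Y(t)$, $JB_X(t)$ or
$J\La_Y(t)$.
\end{proof}

We turn to stretching. Fix $t$, and let $\La^r=\La^r_X(t)$ be the Cauchy data
space of $D$ on $X^r=X\cup(\Si\times[0,r])$. Put $\La=\La^0$ and
\[
V_\si=\pi_\si(\La\cap H_{\ge\si}),\qquad
\La^\infty=\overline{\textstyle\bigoplus_\si V_\si}.
\]

\begin{theorem}\label{stretch}
The map $r\mapsto\La^r$ is a continuous path $[0,\infty]\to\cG$.
\end{theorem}

\begin{proof}
Since $\pi_{>0}\pi_\La$ is compact, we can choose $\nu\ge0$ with
$\|\pi_{>\nu}\pi_\La\|<1$. Then $\La\cap H_{>\nu}=0$. Conjugating by $J$ gives
$\|\pi_{<-\nu}(1-\pi_\La)\|<1$, so $\pi_{<-\nu}$ maps $\La$ onto $H_{<-\nu}$.
Thus $V_\si=0$ for $\si>\nu$ and $V_\si=H_\si$ for $\si<-\nu$. In particular
$(\La^\infty)^\perp\subset H_{\ge-\nu}$.

The orthogonal projection $\La\to\La^\infty$ is bijective. A nonzero element of
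its kernel would lie in $H_{\ge-\nu}$, and its lowest nonzero component would be
both in some $V_\si$ and orthogonal to it. To reach a given element of
$\La^\infty$, first match its components below $-\nu$. Then match the finitely
many remaining $V_\si$-components in increasing order of $\si$, by adding
elements of $\La\cap H_{\ge\si}$.

So $\La$ is the graph of a bounded operator $k:\La^\infty\to(\La^\infty)^\perp$.
It is compact, because $\pi_{>\nu}kv=\pi_{>\nu}\pi_\La(v+kv)$ and $\pi_{\le\nu}k$
has finite rank. It is strictly triangular:
\[
kV_\si\subset H_{>\si}.
\]
For if $v\in V_\si$ and $kv$ had its lowest nonzero component at $\tau\le\si$,
then $v+kv\in\La\cap H_{\ge\tau}$, and $\pi_\tau kv$ would be both in $V_\tau$
and orthogonal to it.

For $v\in V_\si$ define
\[
k_rv=e^{-r(S-\si)}kv\in(\La^\infty)^\perp,\qquad k_\infty v=0 .
\]
By triangularity $k_rv$ is continuous in $r\in[0,\infty]$. On $H_{<-c}$, for
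$c\ge\nu$ and finite $r$, we have $k_r=e^{-r(S+\nu)}k\,e^{r(S+\nu)}$, and both
exponentials are contractions on the spaces to which they are applied. Therefore
\[
\sup_r\|k_r\pi_{<-c}\|\le\|k\pi_{<-c}\|\to0\qquad\text{as }c\to\infty .
\]
Since $H_{<-c}$ has finite codimension in $\La^\infty$, the $k_r$ form a
norm-continuous path of compact operators on $[0,\infty]$.

It remains to identify their graphs. For $v\in V_\si$ and finite $r$, the
solution on $X$ with boundary value $v+kv$ continues over $\Si\times[0,r]$ as
$e^{-uS}(v+kv)$. Its new boundary value is $e^{-r\si}(v+k_rv)$. So the graph of
$k_r$ lies in the Lagrangian $\La^r$. If $p_r$ is the projection onto this graph,
it follows that $p_r+Jp_rJ^{-1}$ is a projection, for $r=\infty$ too by
continuity. It equals $1$ at $r=0$, hence for all $r$. Thus every graph is
Lagrangian, and so equals $\La^r$. Finally $\pi_{>0}$ is compact on each graph,
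so $\La^r\in\cG$ by Corollary \ref{class}.
\end{proof}

In the same way $\La_Y^r(t)$, $0\le r\le\infty$, is a continuous path in $J\cG$.

To compare with the notation of \cite{DK}, note that a compact operator attains
its norm, so any $\nu\ge0$ with $\La\cap H_{>\nu}=0$ can be used above. Let
$\widetilde\La$ be the projection of $\La\cap H_{\ge-\nu}$ to $H_{[-\nu,\nu]}$.
Then $e^{-rS}\widetilde\La$ is the graph of $\pi_{\le\nu}k_r$ over
$L_X=\bigoplus_{|\si|\le\nu}V_\si$, and so converges to $L_X$. Hence
$\La^\infty=H_{<-\nu}\oplus L_X$ is the space denoted there by
$P^-_\nu\oplus L_X$.

\section{Spectral flow and the Maslov index}\label{four}

Both invariants are defined by subdividing the parameter interval and adding, as
in \cite{Ph}. If $a>0$ is not an eigenvalue for any $t\in[t_0,t_1]$, the
\emph{spectral flow} over this interval is $n(t_1)-n(t_0)$, where $n(t)$ is the
number of eigenvalues in $(0,a]$, with multiplicity. This counts crossings of a
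small $\epsilon>0$, as in \cite{DK}.

For a path of Fredholm pairs $(L,N)$, suppose that on $[t_0,t_1]$ the arc
$\{e^{is}:0\le s\le\theta\}$, with $0<\theta<\pi$, misses the essential spectrum
of $w=U_L^*U_N$, and that $e^{i\theta}$ is never an eigenvalue. The \emph{Maslov
index} $\mu(L,N)$ over this interval is the change in the number of eigenvalues
$e^{is}$ with $0<s\le\theta$. It is additive under concatenation, changes sign
under reversal, and is invariant under homotopies of paths of Fredholm pairs rel
endpoints; see \cite{BF} or \cite[Section 6]{KL}.

Since $U_{e^{-sJ}L}=e^{2is}U_L$, this is the index of \cite[Section 4]{DK} with
the rotation $e^{sJ}$ read as $e^{-sJ}$, both in the normalization and at the
endpoints. Section \ref{six} shows that \eqref{formula} requires this sign.

The following theorem contains both of Nicolaescu's equalities.

\begin{theorem}\label{sfmas}
For continuous paths $D$, $B_X$, $B_Y$ as above,
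\begin{gather*}
SF(D)=\mu(\La_X,\La_Y),\\
SF(D_{|X},B_X)=\mu(\La_X,B_X),\qquad SF(D_{|Y},B_Y)=\mu(B_Y,\La_Y).
\end{gather*}
\end{theorem}

\begin{proof}
Take any of the three pairs and replace each $\La(t)$ in it by $\La(t,\la)$. This
gives a two-parameter family $(L,N)$ in $\cG\times J\cG$, with unitary operators
$w(t,\la)$. Restriction to $\Si$ identifies the $\la$-eigenspace of the
corresponding operator with $L\cap N$. For the boundary problems this follows
from Proposition \ref{bvp} and Lemma \ref{collar}(3). On $M$, Green's formula
shows that solutions on $X$ and $Y$ with equal boundary values form a weak, hence
smooth, solution.

Fix $t$ and $f\in H'$, and let $\phi_\la\in W$ solve $D\phi_\la=\la\phi_\la$ with
$\ga'\phi_\la=f$. By \eqref{green},
\[
(\la-\la_0)\ip{\phi_\la}{\phi_{\la_0}}=i\|f\|^2-i\ip{U_X(\la)f}{U_X(\la_0)f}.
\]
Differentiating in $\la$ at $\la_0$ gives
$\ip{\dot U_Xf}{U_Xf}=i\|\phi_{\la_0}\|^2$. On $Y$ the same holds with the
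opposite sign, while a boundary condition does not depend on $\la$. Now let
$\phi$ be an eigensection with eigenvalue $\la_0$, and take $f=\ga'\phi$. Then
$U_Lf=U_Nf$, and in all three cases
\[
\ip{\dot wf}{f}=\ip{U_Lf}{\dot U_Lf}+\ip{\dot U_Nf}{U_Nf}=-i\|\phi\|^2 .
\]
The eigenvalues of $w$ near $1$ are $1+(\la-\la_0)z_j+o(\la-\la_0)$, where the
$z_j$ are the eigenvalues of the compression of $\dot w$ to $\ker(w(\la_0)-1)$
\cite[Theorem II.5.4 and \S VII.1.3]{Ka}. Each $z_j$ is a negative multiple of
$i$, so all these eigenvalues pass clockwise through $1$. Thus the crossings are
isolated, and the Maslov index along $\{t\}\times[0,a]$ is $-n(t)$.

Invertibility of $w(t,a)-1$ is an open condition on $t$. We can therefore divide
$[0,1]$ into intervals $[t_0,t_1]$ on each of which some $a>0$ is never an
eigenvalue. The side $\la=0$ of the rectangle $[t_0,t_1]\times[0,a]$ is homotopic
to the path along the other three sides. Its Maslov index is therefore
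$-n(t_0)+0+n(t_1)$, which is the spectral flow over $[t_0,t_1]$.
\end{proof}

\section{The splitting formula}\label{five}

We recall the paths of \cite[Section 5]{DK}. Let $L_1$ and $M_4$ be the paths
$\La_X^r(0)$ and $\La_Y^r(1)$, $0\le r\le\infty$, of Theorem \ref{stretch}. Let
$L_2$ be any path of Lagrangians from $\La_X^\infty(0)$ to $B_Y(0)$ forming
Fredholm pairs with $\La_Y(0)$. Let $M_5$ be any path from $\La_Y^\infty(1)$ to
$B_X(1)$ forming Fredholm pairs with $\La_X(1)$. With a bar denoting reversal,
the eight pairs in \eqref{formula} are
\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
i&1&2&4&5&7&8&10&11\\ \hline
L_i&L_1&L_2&B_Y(1)&B_Y(1)&\overline L_2&\overline L_1&\La_X(1)&\La_X(1)\\
M_i&\La_Y(0)&\La_Y(0)&M_4&M_5&B_X(0)&B_X(0)&\overline M_5&\overline M_4
\end{array}
\]
In terms of $\alpha=L_1*L_2$ and $\beta=M_4*M_5$, their Maslov indices add up to
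\begin{equation}\label{ends}
\bigl[\mu(\alpha,\La_Y(0))-\mu(\alpha,B_X(0))\bigr]
+\bigl[\mu(B_Y(1),\beta)-\mu(\La_X(1),\beta)\bigr].
\end{equation}

A point of $\alpha$ and a point of $\beta$ need not form a Fredholm pair, so we
first replace these paths. Choose a path $N$ in $J\cG$ from $\La_Y(0)$ to
$B_X(0)$. All the pairs $(\alpha(s),N(s'))$ are Fredholm, and homotopy invariance
on this square gives
\begin{equation}\label{square}
\mu(\alpha,\La_Y(0))-\mu(\alpha,B_X(0))=\mu(\La_X(0),N)-\mu(B_Y(0),N).
\end{equation}
So the first bracket in \eqref{ends} depends only on the endpoints of $\alpha$.
Likewise the second depends only on those of $\beta$. We may therefore assume
that $\alpha$ lies in $\cG$ and $\beta$ in $J\cG$.

Now we cancel as in \cite{DK}. Concatenate the seven paths of pairs given by the
columns of
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccc}
\alpha&B_Y&B_Y(1)&\overline B_Y&\overline\alpha&\La_X&\La_X(1)\\
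\La_Y(0)&\La_Y&\beta&\overline B_X&B_X(0)&B_X&\overline\beta .
\end{array}
\]
Removing constant paths and paths followed by their reverses deforms the top row
to $\La_X$ within $\cG$, and the bottom row to $\La_Y$ within $J\cG$. Hence the
seven Maslov indices add up to $\mu(\La_X,\La_Y)$, which is $SF(D)$ by Theorem
\ref{sfmas}. By the same theorem the second and sixth columns give
$SF(D_{|Y},B_Y)$ and $SF(D_{|X},B_X)$. The fourth gives $\mu(B_Y(1-t),B_X(1-t))$,
and the odd columns give \eqref{ends}. We have proved the following.

\begin{theorem}\label{split}
Formula \eqref{formula} holds for every continuous path $D(t)$ of self-adjoint,
cylindrical, neck-compatible Dirac operators on $M=X\cup_\Si Y$, all continuous
paths $B_X(t)$, $B_Y(t)$ of self-adjoint elliptic boundary conditions, and every
choice of $L_2$ and $M_5$ as above. \qed
\end{theorem}

\section{Concluding remarks}\label{six}

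The two brackets in \eqref{ends} are H\"ormander indices, like the correction
terms in \cite{Fu}. Their independence of $L_2$ and $M_5$ was already noted in
\cite[Section 7]{DK}. When the data at $t=0$ and $t=1$ agree, they cancel by
\eqref{square}.

This lets us check the sign of $\mu$. Let $M$ be a circle, $X=[0,1]$ and
$D=J\,d/du$, and keep $D$ and $B_Y$ constant. For a loop $B_X$, formula
\eqref{formula} reads $SF(D_{|X},B_X)=\mu(B_Y,B_X)$. Take the loop of conditions
$\phi(0)\in L$, $\phi(1)\in e^{sJ}L$, $0\le s\le\pi$, where $L$ is a Lagrangian
in the fiber. The eigensections are $e^{-\la uJ}\phi(0)$ with
$\la\in-s+\pi\mathbb Z$, so the spectral flow is $-\dim L$. Rotating the second
argument of $\mu$ by $e^{sJ}$ must therefore count negatively, as it does in
Section \ref{four}.

Finally, the proof uses neither the orientation of $M$ nor the parity of its
dimension. It does use the product form on the collar and the fixed principal
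symbol, both of which belong to the setting of \cite{DK}. For results without
these two assumptions see \cite{BLZ,BZ}.

\end{document}
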